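\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\uu}{\bm u}
\newcommand{\vv}{\bm v}
\newcommand{\nn}{\mathbf n}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\dx}{\,\mathrm dx}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}

\begin{document}

\title{A short construction of strong solutions to the\\ Cahn--Hilliard--Darcy--Forchheimer system with a surfactant}
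\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We consider a Darcy--Forchheimer law coupled with two Cahn--Hilliard equations with singular potentials, in a bounded domain of dimension two or three. Grasselli, Ouyang and Wu proved that strong solutions exist locally in time, that they exist globally if the coefficients are constant and the Forchheimer exponent is at least three, and that strictly separated solutions are unique. We give a short proof of this theorem. The time step is the only approximation parameter for the evolution, and neither the potentials nor the initial data are regularized. Both a priori estimates come from the subgradient inequality for one convex functional. Our uniqueness argument does not need third derivatives of the potentials. The same scheme also gives global existence in two dimensions with variable coefficients.
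\end{abstract}

\section{Introduction}

In \cite{GOW}, Grasselli, Ouyang and Wu developed a theory of strong solutions for a model, introduced in \cite{GOPW}, of two fluids and a soluble surfactant in a porous medium. Their main theorem \cite[Theorem 2.1]{GOW} includes global existence for large data in three dimensions, which is not known for the underlying Cahn--Hilliard--Hele--Shaw system. The purpose of this paper is to prove that theorem in full by a simpler method.

\subsection{Model description}

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a smooth bounded domain with outer normal $\nn$. The unknowns are the velocity $\uu$, the pressure $\pi$, the phase field $\phi$, the surfactant concentration $\psi$ and the chemical potentials $\mu_\phi,\mu_\psi$. They satisfy
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&\nu(\phi,\psi)\uu+\eta(\phi,\psi)|\uu|^{r-2}\uu+\nabla\pi=\mu_\phi\nabla\phi+\mu_\psi\nabla\psi,\qquad \dv\uu=0,\\
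&\partial_t\phi+\uu\cdot\nabla\phi+\sigma_1(\overline\phi-c)=\dv(m_\phi(\phi)\nabla\mu_\phi),\\
&\mu_\phi=-\Delta\phi+\sigma_2\mathcal N(\phi-\overline\phi)+F_\phi'(\phi)+\partial_\phi G(\phi,\psi),\\
&\partial_t\psi+\uu\cdot\nabla\psi=\dv(m_\psi(\psi)\nabla\mu_\psi),\\
&\mu_\psi=-\beta\Delta\psi+F_\psi'(\psi)+\partial_\psi G(\phi,\psi)
\end{aligned}\right.
\end{equation}
in $\Omega$ for $t>0$, together with
\begin{equation}\label{bc}
\uu\cdot\nn=\partial_\nn\phi=\partial_\nn\psi=\partial_\nn\mu_\phi=\partial_\nn\mu_\psi=0\ \text{ on }\partial\Omega,\qquad (\phi,\psi)|_{t=0}=(\phi_0,\psi_0).
\end{equation}
A bar denotes the mean over $\Omega$, and $\mathcal N$ inverts the Neumann operator $-\Delta$ on functions of mean zero. The free energy is
\[
E(\phi,\psi)=\int_\Omega\Big(\frac12|\nabla\phi|^2+\frac\beta2|\nabla\psi|^2+F_\phi(\phi)+F_\psi(\psi)+G(\phi,\psi)+\frac{\sigma_2}2|\nabla\mathcal N(\phi-\overline\phi)|^2\Big)\dx .
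\]

\subsection{Related literature}

For Darcy's law and one phase field, strong solutions with a singular potential were obtained in \cite{GGW} and, with variable viscosity, by Giorgini \cite{Gi}. Giorgini's estimate is based on a higher-order energy that combines $\nabla\mu$ and $\uu$. Variable mobility in two dimensions, without flow, is treated in \cite{CGGG}. Weak solutions of \eqref{sys}--\eqref{bc} were built in \cite{GOPW} by a time discretization that keeps the singular potentials.

The proof in \cite{GOW} extends Giorgini's energy to \eqref{sys} by differentiating the momentum equation in time. To justify this, it uses six approximation parameters: two Galerkin dimensions, an artificial inertia, a truncation and a mollification of the potentials, and a regularization of the initial data.

Several of our ingredients are taken from earlier work. Convex splitting is due to Elliott and Stuart \cite{ES} and Eyre \cite{Ey}. It was applied to the Hele--Shaw system in \cite{Wi} and to logarithmic potentials in \cite{CWWW}. State-dependent dissipation potentials are a standard tool for generalized gradient flows \cite{MRS}. The test function and the boundary identity in Lemma \ref{lem:u} come from \cite{GOW}; we apply them to a stationary problem. No result of \cite{GOW} or \cite{GOPW} is assumed.

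\subsection{Summary of results and strategy of the proof}

Theorem \ref{thm:main} below is \cite[Theorem 2.1]{GOW}, with weaker hypotheses for uniqueness. To prove it, we put $z=(\phi,\psi)$ and eliminate the velocity. The system becomes
\[
\partial_tz=-S(z,\mu),\qquad \mu=E'(z),
\]
where $S(z,\cdot)$ is a subgradient of a convex functional $R(z,\cdot)$, defined as a maximum over velocity fields. The key observation is that \emph{the higher-order energy of \cite{Gi,GOW} is this functional $R$}. We discretize in time and freeze the first argument of $S$. Then:
\begin{itemize}
\item Each step is a monotone equation, which can be solved with the original potentials and data.
\item The subgradient inequality gives the energy estimate when $\mu^{n+1}$ is compared with $0$, and the higher-order estimate when $\mu^{n+1}$ is compared with $\mu^n$.
\item Since $R$ is a maximum, its variation in $z$ can be estimated with the velocity held fixed. No time derivative or time difference of $\uu$ occurs.
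\end{itemize}
In the resulting inequality \eqref{high}, the right-hand side involves only steps already computed. Local existence therefore follows by induction, without tracking exponents. Global bounds follow from one Lyapunov sequence.

Section \ref{sec:main} contains the statements, Section \ref{sec:approx} the scheme, and Section \ref{sec:proof} the proof of Theorem \ref{thm:main}. The appendix recalls a standard elliptic lemma. Remark \ref{rem:r} and Section \ref{sec:2d} are by-products and are not needed for Theorem \ref{thm:main}. We do not revisit the results of \cite{GOW} on stability of energy minimizers and on separation in two dimensions.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries and notation}

We write $H=L^2(\Omega)$, $V=H^1(\Omega)$ and $W=\{f\in H^2(\Omega):\partial_\nn f=0\}$, and we use the same symbols for vector-valued functions. The norm of $L^p$ is $\|\cdot\|_p$, and $H$ has norm $\|\cdot\|$ and product $(\cdot,\cdot)$. The space $L^2_{\rm uloc}(I;X)$ consists of the functions whose $L^2$-norms on subintervals of $I$ of length at most one are uniformly bounded. We set $r'=r/(r-1)$.

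Let $L^p_\sigma$ be the closure in $L^p$ of the smooth, compactly supported, divergence-free fields. Then $(L^2_\sigma)^\perp=\nabla V$, and $L^p_\sigma=L^p\cap L^2_\sigma$ for $2\le p<\infty$ \cite[Chapter III]{Ga}. Besides Sobolev and interpolation inequalities and the regularity theory of the Neumann Laplacian, we use two classical facts.

\smallskip\noindent\emph{The Browder--Minty theorem} \cite[Section II.2]{Sh}. If $\mathcal T:V\to V^*$ is monotone and Lipschitz, and $\langle\mathcal T\xi,\xi\rangle>0$ whenever $\|\xi\|_V$ is large, then $\mathcal T$ has a zero.

\smallskip\noindent\emph{The Hodge eigenbasis.} The space $L^2_\sigma$ has an orthonormal basis of fields $\bm w_k\in C^\infty(\overline\Omega)$ with $-\Delta\bm w_k=\lambda_k\bm w_k$, each of which satisfies
\begin{equation}\label{abs}
\vv\cdot\nn=0,\qquad \sum_j n_j(\partial_jv_l-\partial_lv_j)=0\quad(1\le l\le d)\qquad\text{on }\partial\Omega .
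\end{equation}
Indeed, the vector Laplacian with the absolute boundary conditions \eqref{abs} is self-adjoint, with compact resolvent and smooth eigenfields \cite[Chapter 5, Section 9]{Ta}. The gradients of the nonconstant Neumann eigenfunctions are eigenfields, and their closed span is $\nabla V$. The orthogonal complement $L^2_\sigma$ is therefore spanned by eigenfields as well.

\smallskip
Unless stated otherwise, $C$ depends only on the data in Assumption \ref{ass} and on $\overline{\phi_0},\overline{\psi_0}$. It never depends on the time step or on the number of steps.

\subsection{Statements of the main results}

\begin{assumption}\label{ass}
The constants satisfy $\beta>0$, $\sigma_1\ge0$, $\sigma_2\in\mathbb R$, $c\in(-1,1)$ and $r\in[2,\infty)$.
\begin{itemize}
\item[(H1)] $F_\phi\in C([-1,1])\cap C^2((-1,1))$ and $F_\psi\in C([0,1])\cap C^2((0,1))$. Their second derivatives are at least $\theta>0$. Their first derivatives tend to $-\infty$ at the left endpoint and to $+\infty$ at the right endpoint. Moreover, $G\in C^2_b(\mathbb R^2)$.
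\item[(H2)] The functions $m_\phi,m_\psi\in C_b^2(\mathbb R)$ and $\nu,\eta\in C_b^1(\mathbb R^2)$ have positive infima.
\end{itemize}
Here $C^k_b$ means that the derivatives of order at most $k$ are continuous and bounded.
\end{assumption}

\begin{definition}\label{def}
Let $I=[0,T]$ or $I=[0,\infty)$. A \emph{strong solution} on $I$ satisfies \eqref{sys}--\eqref{bc} almost everywhere, has $(\phi,\psi)\in J:=(-1,1)\times(0,1)$ almost everywhere and $\overline\pi=0$, and has the regularity
\begin{gather*}
\uu\in L^\infty(I;L^{3r}_\sigma\cap V),\qquad |\uu|^{r/2}\in L^\infty(I;V),\qquad \pi\in L^\infty(I;W^{1,3r'}),\\
\phi,\psi\in L^\infty(I;W^{2,p}\cap W),\qquad \partial_t\phi,\partial_t\psi\in L^\infty(I;V^*)\cap L^2_{\rm uloc}(I;V),\\
\mu_\phi,\mu_\psi\in L^\infty(I;V)\cap L^2_{\rm uloc}(I;H^3\cap W),\qquad F_\phi'(\phi),F_\psi'(\psi)\in L^\infty(I;L^p),
\end{gather*}
for $p=6$ if $d=3$ and for all $p\in[2,\infty)$ if $d=2$. It is \emph{strictly separated} if $(\phi,\psi)$ takes its values in a compact subset of $J$.
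\end{definition}

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. Let $(\phi_0,\psi_0)\in W$ take values in $J$ almost everywhere, with $-\Delta\phi_0+F'_\phi(\phi_0)\in V$ and $-\beta\Delta\psi_0+F'_\psi(\psi_0)\in V$.
\begin{enumerate}
\item[(1)] There is a strong solution on $I=[0,T_e]$, where $T_e>0$ depends on the initial data only through their means and a bound for the norms above. If $\nu,\eta,m_\phi,m_\psi$ are constant and $r\ge3$, there is a strong solution on $I=[0,\infty)$.
\item[(2)] Suppose that $\|\phi_0\|_\infty\le1-\delta_0$ and $\|\psi_0-\frac12\|_\infty\le\frac12-\delta_0$ for some $\delta_0\in(0,\frac12)$. Then this solution satisfies
\[
\|\phi(t)\|_\infty\le1-\tfrac12\delta_0,\qquad\|\psi(t)-\tfrac12\|_\infty\le\tfrac12-\tfrac12\delta_0\qquad(0\le t\le T_s),
\]
where $T_s\in I$ is positive and depends on the initial data only through $\delta_0$, their means and their $H^3$-norms. Moreover, a strictly separated strong solution on an interval $[0,T]$ is the only strong solution on $[0,T]$ with its initial data.
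\end{enumerate}
\end{theorem}

In \cite{GOW}, uniqueness is proved when $F_\phi,F_\psi,G$ are of class $C^3$. Our scheme also recovers the existence part of \cite[Theorem 2.3]{GOW}.

\begin{theorem}\label{thm:2d}
Let $d=2$ and let Assumption \ref{ass} hold. For initial data as in Theorem \ref{thm:main}, there is a strong solution on $[0,\infty)$.
\end{theorem}

\section{Construction of Approximate Solutions}\label{sec:approx}

We treat both phase variables together. Write $z=(z_1,z_2)=(\phi,\psi)$, $z^0=(\phi_0,\psi_0)$, $\mu=(\mu_\phi,\mu_\psi)$, $(m_1,m_2)=(m_\phi,m_\psi)$ and $(\beta_1,\beta_2)=(1,\beta)$. We call a pair $y\in W^{2,6}\subset C^1(\overline\Omega)$ \emph{admissible} if it takes values in $\overline J$. For such $y$ we set
\[
\mu\nabla y=\sum_i\mu_i\nabla y_i,\qquad q(y)=\big(\sigma_1(\overline{y_1}-c),0\big),\qquad b(y)=1+\|\nabla y\|_\infty .
\]
We often use the identity
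\begin{equation}\label{ibp}
(\mu\nabla y,\vv)=(\mu,\vv\cdot\nabla y)=-(y,\vv\cdot\nabla\mu)\qquad(\mu\in V,\ \vv\in L^2_\sigma).
\end{equation}
Let $K\subset J$ be the closed segment from $\overline{z^0}$ to $(c,\overline{\psi_0})$. It will contain the means of all approximate solutions.

\subsection{The chemical potentials}

The last two terms of $E$ define a functional on $H$ whose gradient is Lipschitz, say with constant $L$. This functional becomes concave when $\frac L2\|z\|^2$ is subtracted, and its gradient is then
\[
g(z)=DG(z)+\big(\sigma_2\mathcal N(z_1-\overline{z_1}),0\big)-Lz .
\]
The map $g$ is Lipschitz on $H$. For admissible $y$ we have $\|g(y)\|_\infty\le C$ and $\|g(y)\|_V\le C(1+\|y\|_V)$. To compensate for the subtraction, put $F_1(s)=F_\phi(s)+\frac L2s^2$, $F_2(s)=F_\psi(s)+\frac L2s^2$, $F'(z)=(F_1'(z_1),F_2'(z_2))$, and
\[
(\A z)_i=-\beta_i\Delta z_i+F_i'(z_i),\qquad D(\A)=\{z\in W:\ z\in J\text{ a.e.},\ F'(z)\in H\}.
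\]
The equations for the chemical potentials now read $\mu=\A z+g(z)$. Let $\kappa=\min\{1,\beta,\theta\}$. For $y,z\in D(\A)$, strong convexity of the first part of $E$ and concavity of the second give
\begin{gather}
(\A z-\A y,z-y)\ge\kappa\|z-y\|_V^2,\label{mono}\\
E(z)-E(y)\le(\A z+g(y),z-y)-\tfrac\kappa2\|z-y\|_V^2.\label{split}
\end{gather}
By Lemma \ref{lem:ell}, $\A$ maps $D(\A)$ onto $H$. By \eqref{mono}, $\A^{-1}$ is monotone and Lipschitz on $H$.

\begin{lemma}\label{lem:z}
Let $y$ be admissible, $\mu\in V$ and $z=\A^{-1}(\mu-g(y))$. Then $z$ is admissible and, for $p$ as in Definition \ref{def},
\begin{gather}
\|z\|_{W^{2,p}}+\|F'(z)\|_p\le C_p(1+\|\mu\|_V),\label{z2p}\\
(\mu,z-k)\ge C^{-1}|\overline\mu|-C\qquad\text{for all }k\in K.\label{mean}
\end{gather}
If $\overline z\in K$, then $\|\mu\|_V\le C(1+\|\nabla\mu\|)$.
\end{lemma}

\begin{proof}
Estimate \eqref{z2p} follows from Lemma \ref{lem:ell} and $V\subset L^p$. Near the endpoints of its interval, $F_i'(s)$ has the sign of $s-k_i$, and $|s-k_i|\ge C^{-1}$. Away from the endpoints it is bounded. This gives the familiar inequality $F_i'(s)(s-k_i)\ge C^{-1}|F_i'(s)|-C$ (cf.\ \cite{MZ}). Hence
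\[
(\mu-g(y),z-k)=\sum_i\beta_i\|\nabla z_i\|^2+(F'(z),z-k)\ge C^{-1}\|F'(z)\|_1-C .
\]
Since $F'(z)$ and $\mu-g(y)$ have the same mean, and $g(y)$ and $z$ are bounded, \eqref{mean} follows. For the last claim take $k=\overline z$ and use $(\mu,z-\overline z)=(\mu-\overline\mu,z)\le C\|\nabla\mu\|$.
\end{proof}

\subsection{The velocity}

Set $\bm a(y,\vv)=\big(\nu(y)+\eta(y)|\vv|^{r-2}\big)\vv$. For admissible $y$, $\mu\in V$ and $\vv\in L^r_\sigma$, define
\[
\LL(y,\mu,\vv)=\int_\Omega\Big(\frac12\sum_im_i(y_i)|\nabla\mu_i|^2+\mu\cdot\big(q(y)+\vv\cdot\nabla y\big)-\frac{\nu(y)}2|\vv|^2-\frac{\eta(y)}r|\vv|^r\Big)\dx .
\]
This functional is convex in $\mu$ and strictly concave in $\vv$. Its Euler--Lagrange equation in $\vv$ is the Darcy--Forchheimer law.

\begin{lemma}\label{lem:u}
The functional $\LL(y,\mu,\cdot)$ has a unique maximizer $\uu=U(y,\mu)$ in $L^r_\sigma$. It satisfies $\bm a(y,\uu)+\nabla\pi=\mu\nabla y$ for a unique $\pi\in W^{1,3r'}$ of mean zero, and
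\begin{gather}
\|\uu\|^2+\|\uu\|_r^r\le C\|\uu\|\,\|\nabla\mu\|\le C\|\nabla\mu\|^2,\label{u0}\\
\|\uu\|_V+\big\||\uu|^{r/2}\big\|_V+\|\uu\|_{3r}^{r/2}\le C\,b(y)\|\nabla\mu\|.\label{u1}
\end{gather}
If $\tilde\uu=U(\tilde y,\tilde\mu)$, then
\begin{equation}\label{ustab}
\|\uu-\tilde\uu\|\le C\|\mu\nabla y-\tilde\mu\nabla\tilde y\|+C\|y-\tilde y\|_\infty\|\bm a(\tilde y,\tilde\uu)\|.
\end{equation}
\end{lemma}

Since $2<3r'\le6\le 3r$, estimate \eqref{u1} also bounds $\bm a(y,\uu)$ and $\nabla\pi$ in $L^{3r'}\subset H$, in terms of $b(y)$ and $\|\mu\|_V$.

\begin{proof}
Let $\vv=\vv_k$ maximize $\LL(y,\mu,\cdot)$ on the span of $\bm w_1,\dots,\bm w_k$. Put $h=\nu(y)+\eta(y)|\vv|^{r-2}$ and $\bm f=\mu\nabla y$. Then $h\vv\in C^1(\overline\Omega)$, $\bm f\in V$, and $h\vv-\bm f$ is orthogonal to this span, which contains $\vv$ and $\Delta\vv$. Testing with $\vv$ and using \eqref{ibp} gives \eqref{u0} for $\vv$. In particular, $\int_\Omega h|\vv|^2\dx\le C\|\nabla\mu\|^2$.

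Testing with $-\Delta\vv$ and using $\dv\vv=0$ and \eqref{abs}, we get
\begin{equation}\label{test}
\int_\Omega\nabla(h\vv):\nabla\vv\dx=\int_{\partial\Omega}h\,\vv\cdot\partial_\nn\vv\,\mathrm d\Gamma+(\curl\bm f,\curl\vv).
\end{equation}
Since $r\ge2$, the integrand on the left is at least $h|\nabla\vv|^2-C|\nabla y|\,h|\vv||\nabla\vv|$. On the right, $\curl\bm f=\sum_i\nabla\mu_i\times\nabla y_i$. On the boundary, the second condition in \eqref{abs} and tangential differentiation of the first give
\[
\vv\cdot\partial_\nn\vv=\nn\cdot(\vv\cdot\nabla)\vv=-\vv\cdot(\vv\cdot\nabla)\nn\le C|\vv|^2 .
\]
We apply the trace embedding $W^{1,1}(\Omega)\to L^1(\partial\Omega)$ to $|\vv|^2+|\vv|^r$. Then \eqref{test} yields
\[
\int_\Omega h|\nabla\vv|^2\dx\le C\,b(y)\Big(\int_\Omega h\big(|\vv|^2+|\vv||\nabla\vv|\big)\dx+\|\nabla\mu\|\,\|\nabla\vv\|\Big).
\]
By Young's inequality, $\int_\Omega h|\nabla\vv|^2\dx\le Cb(y)^2\|\nabla\mu\|^2$. This proves \eqref{u1} for $\vv$, because $|\nabla|\vv|^{r/2}|^2\le Ch|\nabla\vv|^2$ and $V\subset L^6$.

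A subsequence of $(\vv_k)$ converges in $H$ and almost everywhere to some $\uu$, which inherits \eqref{u0} and \eqref{u1}. The fields $\bm a(y,\vv_k)$ are bounded in $H$, so they converge weakly to $\bm a(y,\uu)$. Thus $\bm f-\bm a(y,\uu)$ is orthogonal to $L^2_\sigma$, and is a gradient $\nabla\pi$. In particular $\uu$ is a critical point of the strictly concave functional $\LL(y,\mu,\cdot)$, and hence its unique maximizer.

Finally, monotonicity of $\vv\mapsto|\vv|^{r-2}\vv$ gives
\begin{align*}
(\inf\nu)\|\uu-\tilde\uu\|^2&\le\big(\bm a(y,\uu)-\bm a(y,\tilde\uu),\uu-\tilde\uu\big)\\
&=\big(\mu\nabla y-\tilde\mu\nabla\tilde y+\bm a(\tilde y,\tilde\uu)-\bm a(y,\tilde\uu),\uu-\tilde\uu\big),
\end{align*}
and \eqref{ustab} follows from (H2).
\end{proof}

\subsection{The dissipation potential}

For admissible $y$ and $\mu\in V$, define $R(y,\mu)\in\mathbb R$ and $S(y,\mu)\in V^*$ by
\begin{align*}
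R(y,\mu)&=\max_{\vv\in L^r_\sigma}\LL(y,\mu,\vv),\\
\langle S(y,\mu),\xi\rangle&=\sum_i(m_i(y_i)\nabla\mu_i,\nabla\xi_i)+\big(q(y)+U(y,\mu)\cdot\nabla y,\xi\big).
\end{align*}
The two evolution equations in \eqref{sys} say that $\partial_tz=-S(z,\mu)$. Clearly $R(y,0)=0$. The choice $\vv=0$ bounds $R$ from below, and \eqref{ibp} and \eqref{u0} give upper bounds:
\begin{equation}\label{Rbd}
C^{-1}\|\nabla\mu\|^2-C|\overline\mu|\le R(y,\mu)\le C(1+\|\mu\|_V^2),\qquad\|S(y,\mu)\|_{V^*}\le C(1+\|\mu\|_V).
\end{equation}
The next lemma is the source of the a priori estimates. Let $\ell_\nu,\ell_\eta,\ell_m$ be the Lipschitz constants of $\nu$, $\eta$ and $(m_1,m_2)$. Each vanishes when the corresponding coefficient is constant.

\begin{lemma}\label{lem:R}
For admissible $y,z$ and $\mu,\xi\in V$,
\begin{align}
R(z,\mu)-R(z,\xi)&\le\langle S(z,\mu),\mu-\xi\rangle,\label{R1}\\
R(z,\mu)-R(y,\mu)&\le C\int_\Omega|z-y|\big(|\overline\mu|+\Theta(z,\mu)\big)\dx,\label{R2}
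\end{align}
where, with $\vv=U(z,\mu)$,
\[
\Theta(z,\mu)=|\vv||\nabla\mu|+\ell_\nu|\vv|^2+\ell_\eta|\vv|^r+\ell_m|\nabla\mu|^2 .
\]
\end{lemma}

\begin{proof}
We have $R(z,\mu)=\LL(z,\mu,\vv)$, while $R(z,\xi)\ge\LL(z,\xi,\vv)$ and $R(y,\mu)\ge\LL(y,\mu,\vv)$. The convex functional $\LL(z,\cdot,\vv)$ has derivative $S(z,\mu)$ at $\mu$, which gives \eqref{R1}. For \eqref{R2}, estimate $\LL(z,\mu,\vv)-\LL(y,\mu,\vv)$ term by term, using \eqref{ibp} for the convective term.
\end{proof}

We also need the elliptic regularity of $S$.

\begin{lemma}\label{lem:mu}
Let $y$ be admissible, let $\|y\|_{W^{2,6}}+\|\mu\|_V\le M$, and suppose that $w=-S(y,\mu)$ belongs to $V$. Then $\mu\in H^3\cap W$ and
\[
\|\nabla\mu\|_V\le C\big(1+\|w\|+b(y)\|\nabla\mu\|\big),\qquad\|\mu\|_{H^3}\le C_M(1+\|w\|_V).
\]
\end{lemma}

\begin{proof}
Test with $\xi_i/m_i(y_i)$, as in \cite[Section 2]{Gi}. This shows that $\mu_i$ is a weak solution of the homogeneous Neumann problem for
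\[
\Delta\mu_i=\frac{w_i+q_i(y)+\big(U(y,\mu)-m_i'(y_i)\nabla\mu_i\big)\cdot\nabla y_i}{m_i(y_i)} .
\]
The right-hand side lies in $H$, so $\mu\in W$, and \eqref{u0} gives the first bound. The functions $\nabla y_i$, $m_i'(y_i)$ and $1/m_i(y_i)$ are bounded in $W^{1,6}$ by $C_M$, and $\|f_1f_2\|_V\le C\|f_1\|_{W^{1,6}}\|f_2\|_V$. By \eqref{u1} and the first bound, the right-hand side therefore has $V$-norm at most $C_M(1+\|w\|_V)$. This gives the second bound.
\end{proof}

\subsection{The scheme}

Let $0<\tau\le(1+\sigma_1)^{-1}$. Put $z^{-1}=z^0$ and $\mu^0=\A z^0+g(z^0)$. By the hypotheses on the data, $z^0\in D(\A)$ and $\mu^0\in V$, so $z^0$ is admissible by Lemma \ref{lem:z}. We write $\dot z^n=(z^n-z^{n-1})/\tau$. In particular, $\dot z^0=0$.

\begin{proposition}\label{prop:scheme}
There are admissible $z^n\in D(\A)$ with $\overline{z^n}\in K$, and $\mu^n\in V$, such that for all $n\ge1$
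\begin{equation}\label{scheme}
\dot z^n=-S(z^{n-1},\mu^n),\qquad\mu^n=\A z^n+g(z^{n-1}).
\end{equation}
\end{proposition}

\begin{proof}
Suppose that $y=z^{n-1}$ has been constructed. For $\mu\in V$ set
\[
z_\mu=\A^{-1}(\mu-g(y)),\qquad\mathcal T\mu=z_\mu-y+\tau S(y,\mu).
\]
The map $S(y,\cdot)$ is monotone by \eqref{R1} and Lipschitz by \eqref{ustab}. Hence $\mathcal T:V\to V^*$ has both properties. Since $\tau\sigma_1\le1$, the point $k=\overline y-\tau q(y)$ lies in $K$. With $\uu=U(y,\mu)$, the Darcy--Forchheimer law and \eqref{mean} give
\begin{align*}
\langle\mathcal T\mu,\mu\rangle&=(z_\mu-k,\mu)-(y,\mu-\overline\mu)+\tau\sum_i(m_i(y_i)\nabla\mu_i,\nabla\mu_i)+\tau(\bm a(y,\uu),\uu)\\
&\ge C^{-1}\big(|\overline\mu|+\tau\|\nabla\mu\|^2\big)-C\big(1+\|\nabla\mu\|\big).
\end{align*}
This is positive when $\|\mu\|_V$ is large, so $\mathcal T$ has a zero $\mu^n$. The pair $z^n=z_{\mu^n}$ is admissible by Lemma \ref{lem:z}. Testing $\mathcal T\mu^n=0$ with constants gives $\overline{z^n}=k$.
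\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first derive two discrete inequalities, and then treat local existence, global existence, and separation and uniqueness in turn. For $n\ge0$ set
\[
E_n=E(z^n),\quad M_n=1+\|\mu^n\|_V,\quad D_n=\|\dot z^n\|_V,\quad Y_n=C_0+R(z^{n-1},\mu^n)+\tfrac\kappa2\tau D_n^2 .
\]
Lemma \ref{lem:z} gives $M_n\le C(1+\|\nabla\mu^n\|)$. By \eqref{Rbd} and \eqref{z2p}, we can therefore fix the constant $C_0$ so that $Y_n\ge1$ and
\begin{equation}\label{basic}
\|z^n\|_{W^{2,6}}+\|\dot z^n\|_{V^*}\le CM_n,\qquad |E_n|\le CM_n^2\le CY_n,\qquad Y_0\le CM_0^2 .
\end{equation}
Neither $M_0$ nor $Y_0$ depends on $\tau$. Put $\Theta_0=0$, and $\Theta_n=\Theta(z^n,\mu^n)$ for $n\ge1$.

\begin{proposition}\label{prop:est}
For all $n\ge0$,
\begin{align}
\frac{E_{n+1}-E_n}\tau&\le C_0-Y_{n+1},\label{energy}\\
\frac{Y_{n+1}-Y_n}\tau+\frac\kappa2D_n^2&\le CM_nD_n+C\int_\Omega|\dot z^n|\,\Theta_n\dx .\label{high}
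\end{align}
\end{proposition}

\begin{proof}
By \eqref{R1} and \eqref{scheme}, for every $\xi\in V$,
\begin{equation}\label{key}
R(z^n,\mu^{n+1})-R(z^n,\xi)\le-(\dot z^{n+1},\mu^{n+1}-\xi).
\end{equation}
Taking $\xi=0$ and using \eqref{split}, we obtain
\[
E_{n+1}-E_n\le\tau(\mu^{n+1},\dot z^{n+1})-\tfrac\kappa2\tau^2D_{n+1}^2\le\tau(C_0-Y_{n+1}).
\]
Next take $\xi=\mu^n$. Since $\mu^{n+1}-\mu^n=\A z^{n+1}-\A z^n+g(z^n)-g(z^{n-1})$, inequality \eqref{mono} gives
\[
R(z^n,\mu^{n+1})-R(z^n,\mu^n)\le-\kappa\tau D_{n+1}^2+C\tau\|\dot z^n\|D_{n+1}\le-\tfrac\kappa2\tau D_{n+1}^2+C\tau\|\dot z^n\|^2 .
\]
Here $\|\dot z^n\|^2\le\|\dot z^n\|_{V^*}D_n\le CM_nD_n$. By \eqref{R2},
\[
R(z^n,\mu^n)-R(z^{n-1},\mu^n)\le C\tau M_nD_n+C\tau\int_\Omega|\dot z^n|\,\Theta_n\dx .
\]
The sum of the last two displays is \eqref{high}.
\end{proof}

By H\"older's inequality, the embedding $V\subset L^6$ and Young's inequality, \eqref{high} implies
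\begin{equation}\label{high2}
\frac{Y_{n+1}-Y_n}\tau+\frac\kappa4D_n^2\le CM_n^2+C\|\Theta_n\|_{6/5}^2 .
\end{equation}
From now on, $C_*$ denotes constants that may also depend on an upper bound for $M_0$.

\medskip\noindent\textbf{Local existence.}
\emph{Step 1: uniform bounds.} Suppose that $Y_j\le Y_0+1$ for all $j\le n$. By \eqref{basic}, $\mu^n$ is bounded in $V$, and $z^n,z^{n-1}$ are bounded in $W^{2,6}$, by $C_*$. By \eqref{u1}, $\|U(z^n,\mu^n)\|_{3r}\le C_*$. This bounds the first three terms of $\Theta_n$ in $L^{6/5}$. For the fourth term and $n\ge1$, Lemma \ref{lem:mu} applied to \eqref{scheme} gives
\[
\big\||\nabla\mu^n|^2\big\|_{6/5}^2\le\|\nabla\mu^n\|^3\|\nabla\mu^n\|_6\le C_*(1+D_n).
\]
The right-hand side of \eqref{high2} is thus at most $C_*(1+D_n)$. Consequently
\[
Y_{n+1}-Y_n+\tfrac\kappa8\tau D_n^2\le B\tau,
\]
with a constant $B>0$ of the same kind as $C_*$. Let $T_e=1/B$, $I=[0,T_e]$ and $\tau=T_e/N$, where $N$ is a large integer. By induction, $Y_n\le Y_0+Bn\tau\le Y_0+1$ for all $n\le N$. Summing over $n$, we conclude that
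\begin{equation}\label{unif}
\sup_{n\tau\in I}M_n+\sup_{t\ge0}\sum_{n\tau\in I\cap[t,t+1]}\tau D_n^2\le C_* .
\end{equation}

\emph{Step 2: passing to the limit as $\tau\to0$.} This step uses only \eqref{unif}, and applies to $I=[0,\infty)$ as well. Let $z_\tau$ be the piecewise affine function with $z_\tau(n\tau)=z^n$. On $((n-1)\tau,n\tau]$ put $z_\tau^-=z^{n-1}$, $z^+_\tau=z^n$ and $\mu_\tau=\mu^n$. The scheme reads
\begin{equation}\label{interp}
z_\tau(t)=z^0-\int_0^tS(z_\tau^-,\mu_\tau)\,\mathrm ds,\qquad z_\tau^+=\A^{-1}\big(\mu_\tau-g(z_\tau^-)\big).
\end{equation}
The functions $z_\tau$ are bounded in $W^{2,6}$ and uniformly Lipschitz in $V^*$. The embedding $W^{2,6}\subset C^1(\overline\Omega)$ is compact, so they are equicontinuous in $C^1(\overline\Omega)$. By the Arzel\`a--Ascoli theorem, along a subsequence, $z_\tau$ and $z_\tau^\pm$ converge in $C^1(\overline\Omega)$ to the same limit $z$, locally uniformly on $I$.

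Fix $t>0$. The sequence $\mu_\tau(t)$ is bounded in $V$, hence precompact in $H$. By \eqref{interp} and the continuity of $\A^{-1}$ and $g$, we have $z(t)\in D(\A)$, and every limit point equals
\[
\mu(t):=\A z(t)+g(z(t)).
\]
So, with no further extraction, $\mu_\tau(t)\to\mu(t)$ strongly in $H$ and weakly in $V$. By \eqref{ustab}, $U(z_\tau^-(t),\mu_\tau(t))$ converges in $H$ to $\uu(t):=U(z(t),\mu(t))$. Therefore $S(z_\tau^-(t),\mu_\tau(t))$ converges weakly in $V^*$ to $S(z(t),\mu(t))$. By \eqref{Rbd}, dominated convergence applies in \eqref{interp}, and gives
\[
\partial_tz=-S(z,\mu),\qquad z(0)=z^0 .
\]

From \eqref{basic} and \eqref{unif} we get $\mu\in L^\infty(I;V)$ and $\partial_tz\in L^\infty(I;V^*)\cap L^2_{\rm uloc}(I;V)$, with norms at most $C_*$. The rest of Definition \ref{def} follows by applying the stationary lemmas at almost every time. Lemma \ref{lem:z} bounds $z$ and $F'(z)$. Lemma \ref{lem:u} provides $\pi$ and bounds $\uu$, $|\uu|^{r/2}$ and $\pi$. Lemma \ref{lem:mu} gives $\mu\in L^2_{\rm uloc}(I;H^3\cap W)$, so the equations and boundary conditions hold almost everywhere. Measurability in time follows from Pettis' theorem, since $\mu$ and $\uu$ are pointwise limits in $H$ of step functions.

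\medskip\noindent\textbf{Global existence.}
Let the coefficients be constant and $r\ge3$. Then $\Theta_n=|\vv||\nabla\mu^n|$ for $n\ge1$, where $\vv=U(z^n,\mu^n)$. By \eqref{u0}, $\|\vv\|_3\le C\|\vv\|_r\le CM_n$. Hence
\begin{equation}\label{crit}
\|\Theta_n\|_{6/5}\le CM_n^2,
\end{equation}
and \eqref{high2} becomes
\begin{equation}\label{quad}
Y_{n+1}-Y_n+\tfrac\kappa4\tau D_n^2\le C_1\tau Y_n^2 .
\end{equation}
In particular, $\log Y_{n+1}-\log Y_n\le C_1\tau Y_n$. Define
\[
\Lambda_n=\log Y_n+C_1\tau Y_n+(C_1+1)E_n .
\]
Using \eqref{energy}, we find
\[
\Lambda_{n+1}-\Lambda_n\le\tau\big((C_1+1)C_0-Y_{n+1}\big).
\]
Thus either $\Lambda_{n+1}\le\Lambda_n$ or $Y_{n+1}\le(C_1+1)C_0$. In the second case $\Lambda_{n+1}\le C$ by \eqref{basic}. It follows that $\Lambda_n\le\max\{\Lambda_0,C\}\le C_*$ for all $n$. The energy is bounded below on admissible pairs, so $Y_n\le C_*$ for all $n$. Summing \eqref{quad} over unit time intervals gives \eqref{unif} with $I=[0,\infty)$. Step 2 now yields a global strong solution, and (1) is proved.

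\medskip\noindent\textbf{Separation property and uniqueness.}
If the data are separated by $\delta_0$, then $F'(z^0)\in V$. Hence $z^0\in H^3$ and $M_0\le C(\delta_0)(1+\|z^0\|_{H^3})$. For $t\in I\cap[0,1]$, Agmon's inequality and the bound on $\partial_tz$ in $L^2_{\rm uloc}(I;V)$ give
\[
\|z(t)-z^0\|_\infty\le C\|z(t)-z^0\|_V^{1/2}\|z(t)-z^0\|_{H^2}^{1/2}\le C_*t^{1/4}.
\]
It suffices to choose $T_s\in I\cap(0,1]$ with $C_*T_s^{1/4}\le\delta_0/2$.

Now let $z,\tilde z$ be strong solutions on $[0,T]$ with the same data. By Definition \ref{def}, both belong to $C([0,T];C^1(\overline\Omega))$, and their velocities are $\uu=U(z,\mu)$ and $\tilde\uu=U(\tilde z,\tilde\mu)$. In this paragraph $C$ may depend on both solutions. Assume first that both are strictly separated, and put $w=z-\tilde z$. Since $F_i'$ is Lipschitz on compact subintervals,
\begin{equation}\label{dmu}
\|\mu_i-\tilde\mu_i+\beta_i\Delta w_i\|\le C\|w\|.
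\end{equation}
Then \eqref{ustab} gives
\[
\|\uu-\tilde\uu\|\le C\big(\|\mu-\tilde\mu\|\,\|\nabla z\|_\infty+\|\tilde\mu\|_6\|\nabla w\|_3+\|w\|_\infty\big)\le C\|w\|_{H^2}.
\]
Test the difference of the evolution equations with $w\in W$. Since $(\uu\cdot\nabla w,w)=0$,
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|w\|^2={}&\sum_i\big(\mu_i-\tilde\mu_i,\ m_i(z_i)\Delta w_i+m_i'(z_i)\nabla z_i\cdot\nabla w_i\big)\\
&-\sum_i\big((m_i(z_i)-m_i(\tilde z_i))\nabla\tilde\mu_i,\nabla w_i\big)-\big((\uu-\tilde\uu)\cdot\nabla\tilde z+q(z)-q(\tilde z),w\big).
\end{align*}
By \eqref{dmu}, the first sum is at most $-C^{-1}\|\Delta w\|^2+C\|w\|_{H^2}\|w\|_V$. The second line is at most $C\|w\|_{H^2}\|w\|_V$, because $\|w\|_\infty\le C\|w\|_{H^2}$ and $\|\nabla\tilde\mu\|+\|\nabla\tilde z\|_\infty\le C$. We now use $\|w\|_{H^2}\le C(\|\Delta w\|+\|w\|)$ and $\|w\|_V^2\le C\|w\|\,\|w\|_{H^2}$ to obtain
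\[
\frac{\mathrm d}{\mathrm dt}\|w\|^2\le-C^{-1}\|w\|_{H^2}^2+C\|w\|_{H^2}^{3/2}\|w\|^{1/2}\le C\|w\|^2 .
\]
Gronwall's lemma gives $w=0$. The equations then determine $\mu$, $\uu$ and $\pi$.

If only $z$ is known to be strictly separated, let $[0,t_0]$ be the largest interval on which $z=\tilde z$. If $t_0<T$, continuity makes $\tilde z$ strictly separated on a longer interval, and the solutions agree there too. Hence $t_0=T$. This proves Theorem \ref{thm:main}. \qed

\begin{remark}\label{rem:r}
The global argument needs only \eqref{crit}. This recovers the extensions in \cite[Remarks 4.1 and 4.2]{GOW} by the interpolation used there, but without a stopping time. Let the mobilities be constant, and write $M=M_n$ and $\vv=U(z^n,\mu^n)$. Since $z^n$ is bounded, the Gagliardo--Nirenberg inequality gives $b(z^n)\le CM^{2/3}$. By \eqref{u0} and \eqref{u1}, $\|\vv\|_r^{r-1}\le CM$ and $\|\vv\|_{3r}^r\le CM^{10/3}$. Therefore
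\begin{align*}
\|\vv\|_3^2&\le\|\vv\|_r^{r-1}\|\vv\|_{3r}^{3-r}\le CM^{1+\frac{10(3-r)}{3r}}\le CM^2&&\text{if }\tfrac{30}{13}\le r\le3,\\
\|\vv\|_{6r/5}^r&\le\|\vv\|_r^{3r/4}\|\vv\|_{3r}^{r/4}\le CM^{\frac{3r'}4+\frac56}\le CM^2&&\text{if }r\ge\tfrac{14}5 .
\end{align*}
So, for any $\nu$ as in (H2), global strong solutions exist if $r\ge14/5$, and also if $r\ge30/13$ and $\eta$ is constant.
\end{remark}

\section{Proof of Theorem \ref{thm:2d}}\label{sec:2d}

We derive a discrete form of the logarithmic inequality of \cite{Gi,GOW}. Constants may now depend on $M_0$. Enlarge $C_0$ so that $Y_n\ge e^2$, and put $Y_{-1}=Y_0$ and $Z_n=\max\{Y_n,Y_{n-1}\}$.

By \eqref{energy}, either $E_{n+1}\le E_n$ or $Y_{n+1}\le C_0$. In view of \eqref{basic}, it follows that $|E_n|\le C$. Hence $\|z^n\|_V\le C$, and \eqref{energy} also gives $\tau Y_n\le C$. The last inequality of Lemma \ref{lem:ell} yields
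\[
\|\Delta z^n\|^2\le C\|\nabla\mu^n\|\,\|\nabla z^n\|+C\|\Delta z^n\|,
\]
so $\|z^n\|_{H^2}^2\le CM_n$. We use the Brezis--Gallou\"et--Wainger inequality (see \cite{BW} and \cite[Section 2]{Gi}),
\[
\|f\|_\infty^2\le C(1+\|f\|_V^2)\log(e+\|f\|_{W^{1,6}}).
\]
It shows that $b_n:=b(z^n)+b(z^{n-1})$ satisfies $b_n^2\le CZ_n^{1/2}\log Z_n$.

Ladyzhenskaya's inequality $\|f\|_4^2\le C\|f\|\,\|f\|_V$ and Lemmas \ref{lem:u} and \ref{lem:mu} give $\|\Theta_n\|\le CM_n(\|\dot z^n\|+b_nM_n)$. Therefore
\[
\int_\Omega|\dot z^n|\,\Theta_n\dx\le CM_n\|\dot z^n\|^2+Cb_n^2M_n^3\le CM_n^2D_n+Cb_n^2M_n^3 .
\]
Insert this in \eqref{high}. Since $s^{1/2}/\log s$ increases for $s\ge e^2$, we obtain
\begin{equation}\label{log}
\frac{Y_{n+1}-Y_n}\tau+\frac\kappa4D_n^2\le CY_n^{3/2}Z_n^{1/2}\log Z_n\le C_2(Y_n+Y_{n-1})\,Y_n\log Y_n .
\end{equation}
By concavity of $\log\log$ and \eqref{energy}, the sequence
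\[
\Lambda_n=\log\log Y_n+C_2\tau(2Y_n+Y_{n-1})+(2C_2+1)E_n
\]
satisfies $\Lambda_{n+1}-\Lambda_n\le\tau((2C_2+1)C_0-Y_{n+1})$. Moreover, $|\Lambda_n-\log\log Y_n|\le C$. The alternative used after \eqref{quad} shows that $Y_n\le C$. Summing \eqref{log} gives \eqref{unif} with $I=[0,\infty)$, and Step 2 of Section \ref{sec:proof} completes the proof. \qed

\appendix
\section{An Auxiliary Lemma}

The following result is standard; see \cite[Section 2]{Gi}. We include a proof for completeness.

\begin{lemma}\label{lem:ell}
Let $\beta>0$ and let $(s_-,s_+)$ be a bounded interval. Let $F\in C^2((s_-,s_+))$ satisfy $F''\ge\theta>0$ and $F'(s)\to\pm\infty$ as $s\to s_\pm$. For $f\in L^p$ with $2\le p<\infty$, there is a unique $w\in W$ such that $s_-<w<s_+$ and $-\beta\Delta w+F'(w)=f$ almost everywhere. It satisfies
\[
\|w\|_{W^{2,p}}+\|F'(w)\|_p\le C_p(1+\|f\|_p),\qquad\beta\|\Delta w\|^2\le-(f,\Delta w).
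\]
\end{lemma}

\begin{proof}
Uniqueness follows from monotonicity. For large $k$, let $\gamma_k$ equal $F'$ on $[s_-+\frac1k,s_+-\frac1k]$, and continue it affinely with slope $\theta$. The Browder--Minty theorem and elliptic regularity give $w_k\in W\subset L^\infty$ with $-\beta\Delta w_k+\gamma_k(w_k)=f$. Testing with $|\gamma_k(w_k)|^{p-2}\gamma_k(w_k)$ and with $-\Delta w_k$, we get
\[
\|\gamma_k(w_k)\|_p\le\|f\|_p,\qquad\beta\|\Delta w_k\|^2\le-(f,\Delta w_k).
\]
Since $|\gamma_k(s)|\ge\theta|s|-C$, elliptic regularity gives $\|w_k\|_{W^{2,p}}\le C_p(1+\|f\|_p)$. A subsequence converges weakly in $W^{2,p}$ and uniformly to some $w$. At points where $w\notin(s_-,s_+)$ we have $|\gamma_k(w_k)|\to\infty$, so these points form a null set by Fatou's lemma. At all other points $\gamma_k(w_k)\to F'(w)$. Hence this convergence also holds weakly in $L^p$, and the equation and the estimates pass to the limit.
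\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BW} H. Brezis and S. Wainger, A note on limiting cases of Sobolev embeddings and convolution inequalities, \emph{Comm. Partial Differential Equations} 5 (1980), 773--789.

\bibitem{CWWW} W. Chen, C. Wang, X. Wang and S. M. Wise, Positivity-preserving, energy stable numerical schemes for the Cahn--Hilliard equation with logarithmic potential, \emph{J. Comput. Phys. X} 3 (2019), 100031.

\bibitem{CGGG} M. Conti, P. Galimberti, S. Gatti and A. Giorgini, New results for the Cahn--Hilliard equation with non-degenerate mobility: well-posedness and longtime behavior, \emph{Calc. Var. Partial Differential Equations} 64 (2025), Paper No. 87.

\bibitem{ES} C. M. Elliott and A. M. Stuart, The global dynamics of discrete semilinear parabolic equations, \emph{SIAM J. Numer. Anal.} 30 (1993), 1622--1663.

\bibitem{Ey} D. J. Eyre, Unconditionally gradient stable time marching the Cahn--Hilliard equation, \emph{Mater. Res. Soc. Symp. Proc.} 529 (1998), 39--46.

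\bibitem{Ga} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations}, 2nd ed., Springer, 2011.

\bibitem{Gi} A. Giorgini, Well-posedness of a diffuse interface model for Hele-Shaw flows, \emph{J. Math. Fluid Mech.} 22 (2020), Paper No. 5; arXiv:1903.04457.

\bibitem{GGW} A. Giorgini, M. Grasselli and H. Wu, The Cahn--Hilliard--Hele--Shaw system with singular potential, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1079--1118.

\bibitem{GOPW} M. Grasselli, B. Ouyang, A. Poiatti and H. Wu, The Cahn--Hilliard--Darcy--Forchheimer system with surfactant: Existence and long-time behavior of global weak solutions, arXiv:2603.22172 (2026).

\bibitem{GOW} M. Grasselli, B. Ouyang and H. Wu, Strong solutions to the Cahn--Hilliard--Darcy--Forchheimer system for incompressible two-phase flows with a soluble surfactant, arXiv:2611.17668 (2026).

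\bibitem{MRS} A. Mielke, R. Rossi and G. Savar\'e, Nonsmooth analysis of doubly nonlinear evolution equations, \emph{Calc. Var. Partial Differential Equations} 46 (2013), 253--310.

\bibitem{MZ} A. Miranville and S. Zelik, Robust exponential attractors for Cahn--Hilliard type equations with singular potentials, \emph{Math. Methods Appl. Sci.} 27 (2004), 545--582.

\bibitem{Sh} R. E. Showalter, \emph{Monotone Operators in Banach Space and Nonlinear Partial Differential Equations}, American Mathematical Society, 1997.

\bibitem{Ta} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\bibitem{Wi} S. M. Wise, Unconditionally stable finite difference, nonlinear multigrid simulation of the Cahn--Hilliard--Hele--Shaw system of equations, \emph{J. Sci. Comput.} 44 (2010), 38--68.

\end{thebibliography}

\end{document}
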